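\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CR}{\CC^{\times}_R}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\db}{\bar\partial}
\newcommand{\ot}{\otimes}
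\newcommand{\wt}{\widetilde}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Eu}{\mathrm{Eu}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[GLSM invariants via Berezin integrals]{GLSM invariants and their cohomological field theories via Berezin integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Favero and Kim that the invariants of a gauged linear sigma model, broad sectors included, form a cohomological field theory with unit. We represent the virtual class by one explicit differential form. It is a Berezin integral, built from the integral of the superpotential over the curve. The axioms then follow from the formulas of Stokes and Cauchy and the usual geometry of orbicurves. Matrix factorizations appear only at the end, where we check that this form represents the class of Favero and Kim.
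\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A gauged linear sigma model (GLSM) consists of a representation $V$ of a reductive group $\Gamma$, two characters $\chi$ and $\nu$, and a polynomial $w$ of weight $\chi$. It determines a GIT quotient $\cX$ of $V$ by $\ker\chi$, on which $w$ has proper critical locus. Projective complete intersections and quasi-homogeneous singularities both arise in this way.

Favero and Kim \cite{FK} attached a curve counting theory to every GLSM. Its state space is
\[ \sH:=\mathbb{H}^*(I\cX,(\Omega^\bullet_{I\cX},dw)), \]
which carries a pairing $\eta$, and its invariants are linear maps
\[ \Omega_{g,r,d}:\sH^{\ot r}\to H^*(\Mb_{g,r},\CC),\qquad 2g-2+r>0. \]
Our purpose is to give a simpler proof of their main theorem, for the same invariants and under the same hypotheses.

\begin{Thm}[{\cite[Theorem 1.1]{FK}}]\label{main}
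For every GLSM, the pairing $\eta$ is nondegenerate and supersymmetric, the maps $\Omega_{g,r,d}$ are independent of choices, and they satisfy the $S_r$-covariance, tree gluing and loop gluing axioms. Suppose in addition that $\nu$ is large, that the $R$-charges satisfy $0\le c_i\le d_w$, and that
\begin{equation}\label{dagger}
\cX^{\CR}=[(V^{ss})^{\CR}/G]. \tag{$\dagger$}
\end{equation}
Then the forgetting tails and metric axioms hold as well, so the $\Omega_{g,r,d}$ form a cohomological field theory with unit in the sense of \cite{Pan}.
\end{Thm}

The subject goes back to Witten \cite{Wi} and to Fan--Jarvis--Ruan, who treated singularities in \cite{FJR1} and constructed the moduli spaces and compact type invariants of a general GLSM in \cite{FJR2}. Broad sectors were reached algebraically by Polishchuk--Vaintrob \cite{PV} and Kiem--Li \cite{KL} for affine models, and by Ciocan-Fontanine--Favero--Gu\'er\'e--Kim--Shoemaker \cite{CFGKS} for convex hybrid models. Tian--Xu \cite{TX} treat geometric phases symplectically. Kiem--Park \cite{KPa} propose a route to the general case through a conjecture of Joyce, and Choa--Oh \cite{CO} construct Lagrangian classes in $K$-theory. We know of no proof of Theorem \ref{main} other than the original one.

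That proof has to overcome two obstacles. The moduli space is cut out by a section $\beta$ of a bundle $B$ on a smooth stack which may not be separated. Moreover, the element $\alpha$ which should complete $\beta$ to a Koszul factorization is given only as a hypercohomology class. Favero and Kim respond with Thom--Sullivan--Godement resolutions, a localized Chern character on a coderived category, and a trace map for non-Hausdorff spaces. They compare different choices by deforming factorizations to the normal cone.

We replace these tools by three observations. First, all integrals localize on a compact set, and this set has a Hausdorff \'etale neighborhood. So ordinary differential forms suffice. Second, $\alpha$ has a closed formula. A smooth splitting of one exact sequence corrects the tautological section to a cocycle $\hat u$, and
\[ \alpha=\frac{1}{2\pi i}\int_C w(\hat u). \]
This formula is unchanged when a node is glued or a marking is forgotten. Third, the virtual class is a Berezin integral
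\[ \Eu=\Big(\frac{i}{2\pi}\Big)^{\operatorname{rank}B}\Ber(\psi\, e^{\Phi}) \]
in a supercommutative algebra. Its invariance properties are short computations, with no Todd class to follow. As a by-product, the virtual class has pure degree $2\operatorname{rank}B$ for every GLSM; compare \cite{Po} and \cite[\S5.6]{FK}.

From \cite{FK} we take definitions only. We rely on the properness theorem of \cite{FJR2}, on basic facts about orbicurves which are recalled where they are used, and on classical complex geometry.

\subsection{Structure of the paper}
In \S\ref{s2} we recall the moduli spaces and embed them in smooth stacks. In \S\ref{s3} we construct the form $\Eu$ and show that its integrals do not depend on choices. The invariants are defined in \S\ref{s4}, and the axioms are verified in \S\ref{s5}. Appendix \ref{appA} contains three general lemmas on orbifolds. Appendix \ref{appB} shows that our invariants and unit are those of \cite{FK}, which completes the proof of Theorem \ref{main}.

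\subsection{Acknowledgement of sources}
The Berezin formula for an Euler class, and its comparison with a supertrace, are due to Mathai--Quillen \cite{MQ}. Related integrals were applied to Landau--Ginzburg models by Guffin--Sharpe \cite{GS} and Chang--Li \cite{CL}. Our treatment of supports in Appendix \ref{appB} is Quillen's transgression, in the relative form of \cite{PaV}. Applying Stokes' theorem to $w(u)$ is Witten's idea \cite{Wi}. Favero and Kim note in \cite[\S3.5]{FK} that the Dolbeault resolution can be used when the ambient stack is separated. Lemma \ref{haus} is a shrinking argument of the kind used for Kuranishi structures \cite{FOOO}. The geometry of gluing and Hecke modification in \S\ref{s5} follows \cite{AGV,FK}.

\subsection{Notation and conventions}
We work over $\CC$. An \emph{orbifold} is a smooth separated analytic DM stack, possibly ineffective. Integrals are weighted by stabilizers, so a $\mu_k$-gerbe has degree $1/k$. We write $\sA^{p,q}$ for smooth forms and identify $H^*(\Mb_{g,r},\CC)$ with Dolbeault cohomology by the Hodge decomposition. The Koszul sign rule is in force, repeated frame indices are summed, and pullbacks are often omitted.

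\section{Gauged linear sigma models}\label{s2}

\subsection{Input data}
Let $\Gamma\subset GL(V)$ be reductive, $\chi:\Gamma\to\CC^\times$ a surjective character, $w$ a polynomial on $V$ of weight $\chi$, and $\nu$ a rational character. Put $G=\ker\chi$ and $\theta=\nu|_G$. We require that
\[ V^{ss}:=V^{ss}(\nu)=V^{ss}(\theta)=V^s(\theta) \]
and that $w$ have proper critical locus on $\cX=[V^{ss}/G]$. Fix a central subgroup $\CR\subset\Gamma$ on which $\chi$ has weight $d_w>0$. Its weights $c_i$ on $V$ are the $R$-charges. Set $\zeta=\exp(\pi i/d_w)\in\CR$ and $J=\zeta^2\in G$.

\subsection{Landau--Ginzburg quasimaps}
Let $\fB=\fB_{g,r,d}$ be the stack of triples $(C,P,\kappa)$, where
\begin{itemize}
\item $C$ is a balanced prestable orbicurve of genus $g$ with gerbe markings $\sG_1,\dots,\sG_r$, each equipped with a section;
\item $P$ is a principal $\Gamma$-bundle such that $C\to B\Gamma$ is representable;
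\item $\kappa:P(\CC_\chi)\to\omega_C^{\log}$ is an isomorphism.
\end{itemize}
The degree $d\in\Hom(\widehat G,\QQ)$ records the degrees of the line bundles attached to characters trivial on $\CR$. We write $\cV=P(V)$ and $\sG=\coprod\sG_i$. We let $\br_i$ be the order of $\sG_i$ and put $\br=\prod_{i\le r}\br_i$. Nodes and markings are called \emph{special points}. Residues at markings are computed on the coarse curve.

The stack $\fB$ is algebraic, locally of finite type, has separated diagonal, and is smooth over the stack of orbicurves. The latter is smooth, and the smoothing parameters of the nodes are part of a local coordinate system. A node of order $k$ with parameter $t$ has parameter $t^k$ on the coarse curve. See \cite{Ol,CCK,FJR2}.

An \emph{LG quasimap} is an object of $\fB$ together with a section $u$ of $\cV$ which is semistable outside a finite set of nonspecial points, the base points. It is \emph{stable} if $\omega^{\log}\ot P(\CC_\nu)$ is positive on every component and each base point has $\nu$-length at most $1$. The degree of $P(\CC_\nu)$ on a component is always nonnegative. For large $\nu$, stability means that there are no base points and that every component of $\nu$-degree zero is stable as a pointed curve.

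\begin{Thm}[{\cite[Theorems 1.1.1 and 5.3.1]{FJR2}}]\label{proper}
Stable LG quasimaps form a separated DM stack $LG_{g,r,d}$ of finite type, open in the stack of all sections of $\cV$. Its closed substack $\{dw(u)=0\}$ is proper.
\end{Thm}

\subsection{The construction of $U$}
The axioms will involve bases other than $\fB$.

\begin{Def}
Let $S$ be a smooth algebraic stack of finite type with separated diagonal. Let $(\pi:C\to S,P,\kappa)$ be as above, with $C$ allowed to have disconnected fibers. A \emph{family} over $S$ is an open substack $M$ of the stack of sections of $\cV$ such that $M$ is a separated DM stack, its sections are semistable at the markings, and $Z:=\{dw(u)=0\}\subset M$ is proper.

A \emph{presentation} of $M$ is a vector bundle $B$ on $S$ and an extension
\begin{equation}\label{pres}
0\to\cV(-\sG)\to\cE\to\pi^*B\to0
\end{equation}
whose connecting map $B_s\to H^1(C_s,\cV(-\sG))$ is onto for all $s\in S$. We freely shrink $S$ around the image of $M$.
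\end{Def}

Given a presentation, let $\cF$ be the pushout of $\cE$ along $\cV(-\sG)\subset\cV$. Then $\cF/\cV=\pi^*B$ and $\cF/\cE=\cV|_\sG$. The second equality gives sections of $\cF$ values at the markings.

\begin{Prop}\label{ambient}
\begin{enumerate}
\item The family $LG_{g,r,d}$ has a presentation.
\item For any presentation, the pairs $(a,b)$, with $b\in B_s$ and $a\in H^0(C_s,\cF)$ lifting $b$, form a vector bundle $A$ on $S$. The map $A\to\pi_*(\cV|_\sG)$ is onto.
\item There is an open DM substack $\fU\subset\tot A$ on which the values at the markings are semistable and $M$ is the zero locus of $\beta(a,b):=b$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) By stability, the coarse curve has a relatively ample line bundle $\cO(1)$ over a finite type neighborhood of the image of $LG_{g,r,d}$. For $m\gg0$, the map
\[ F:=\pi^*\pi_*\big(\cV(-\sG)(m)\big)\ot\cO(-m)\to\cV(-\sG) \]
is onto after pushforward to the coarse curve, hence onto on fiberwise $H^1$. The bundle $F$ has no sections on fibers, so $\RR\pi_*F=B[-1]$ for a vector bundle $B$. The composite $\pi^*B[-1]\to F\to\cV(-\sG)$ is the required extension class.

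(2) The pairs form $H^0$ of the cone of $B[-1]\to\RR\pi_*\cV$. This cone is perfect and has fiberwise cohomology only in degree $0$, so it is a vector bundle. The same holds with $\cV(-\sG)$ in place of $\cV$, which gives the surjectivity.

(3) The zero locus of $\beta$ in $\tot A$ is the stack of all sections of $\cV$. Remove the sections not in $M$. Finiteness of stabilizers and semistability at the markings are open conditions which hold along $M$.
\end{proof}

The stack $\fU$ need not be separated. However, Lemma \ref{haus} provides an orbifold $U$ and an \'etale map $U\to\fU^{an}$ which identifies $\{\beta=0\}\subset U$ with an open neighborhood of $Z$ in $M$. We call $U$ a \emph{Hausdorff neighborhood}. Its germ along $Z$ is unique.

\subsection{Evaluation maps}
The residue trivializes $\omega^{\log}$ at a marking, so $\kappa$ reduces $P$ to $G$ there. The monodromy $h_i$ and the value of $a$ define
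\[ \ev=(\ev_i):U\to(I\cX)^r,\qquad I\cX=\coprod_{(h)}[(V^{ss})^h/\mathrm{C}_G(h)]. \]
This map is a submersion. Indeed, $A\to\pi_*(\cV|_\sG)$ is onto, and $S\to\prod B\mathrm{C}_G(h_i)$ is smooth because $S$ is smooth.

\section{Construction of a virtual form}\label{s3}

\subsection{Koszul data}\label{koszul}
In this subsection and the next, $U$ is any orbifold, $W$ is a holomorphic function, and $\beta$ is a holomorphic section of a bundle $B$ of rank $b$. Let $e_j$ be a local holomorphic frame of $B$ and $\xi^j$ the dual frame. We treat both as odd variables of degree $-1$ and put $\partial_j=\partial/\partial\xi^j$. The algebra $\sA^{\bullet,\bullet}(\wedge B^\vee)$ has the differential $\delta=\db+\beta^j\partial_j$, which anticommutes with each $\partial_j$.

\begin{Def}
A \emph{Koszul datum} $(U,B,\beta,\alpha)$ for $W$ is given by a global section $\alpha$ of $\sA^{0,\bullet}(\wedge B^\vee)$ of total degree $-1$ with $\delta\alpha=-W$. Let $\alpha_0$ be its part of form degree $0$, a smooth section of $B^\vee$. The \emph{degeneracy locus} is $Z=\{\beta=0,\ \alpha_0=0\}$.
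\end{Def}

Consider the supercommutative algebra $\sL=\sA^{\bullet,\bullet}(\wedge B^\vee\ot\wedge B)$. Extend $\delta$ to a derivation $D$ of $\sL$ by setting $De_j=\partial_j\alpha$. Let $\Ber:\sL\to\sA^{\bullet,\bullet}$ extract the coefficient of $e_1\xi^1\cdots e_b\xi^b$.

Choose a $(1,0)$-connection $\nabla$ on $B$ and view it as an odd derivation of $\sA^{\bullet,\bullet}(\wedge B^\vee)$ extending $\partial$. The derivation $[\nabla,\delta]$ kills scalar forms, so
\begin{equation}\label{Theta}
[\nabla,\delta]=\Theta^j\partial_j,\qquad \Theta^j=(\nabla\beta)^j-R^j_k\xi^k,
\end{equation}
where $R$ is the $(1,1)$-curvature. Define the degree zero element
\[ \Phi=\nabla\alpha+\Theta^je_j\in\sL. \]

\begin{Lemma}\label{closed}
We have $D^2=0$, $D\Phi=dW$, and $\Ber\circ D=\db\circ\Ber$.
\end{Lemma}

\begin{proof}
First, $D^2e_j=-\partial_j\delta\alpha=\partial_jW=0$. Next, $\delta\Theta^j=[\nabla,\delta]\beta^j=0$, so
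\[ D\Phi=(\Theta^j\partial_j\alpha-\nabla\delta\alpha)-\Theta^j\partial_j\alpha=dW. \]
Finally, each term of $D-\db$ lowers the degree in $\xi$ or the degree in $e$.
\end{proof}

Let $\gamma$ be a form with $(\db+dW\wedge)\gamma=0$ whose support meets $Z$ in a compact set. By the lemma, $D(e^\Phi\gamma)=0$. A \emph{cutoff} for $\gamma$ is an element $\psi=1-D\lambda$, with $\lambda$ of degree $-1$, whose support meets that of $\gamma$ in a compact set.

Cutoffs exist. Use a Hermitian metric on $B$ to form
\begin{equation}\label{lambda}
\lambda_0=\bar\beta_j\xi^j+\bar\alpha_0^je_j.
\end{equation}
Then $D\lambda_0$ is $|\beta|^2+|\alpha_0|^2$ plus terms of positive form degree, so it is invertible off $Z$. If $\phi$ is a smooth function equal to $1$ near $Z$, then $\psi=1-D\big((1-\phi)\lambda_0/D\lambda_0\big)$ is supported in the support of $\phi$.

\begin{Def}
The \emph{virtual form} is $\Eu=(i/2\pi)^b\Ber(\psi e^\Phi)$.
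\end{Def}

It has degree $2b$ and satisfies $(\db-dW\wedge)\Eu=0$. When $Z$ is compact we take $\psi$ with compact support. Then $\int_U\Eu\wedge\gamma$ depends only on the cohomology class of $\gamma$.

\begin{Prop}\label{invariance}
The integral $\int_U\Eu\wedge\gamma$ does not depend on $\psi$ or $\nabla$. It is unchanged if $\alpha$ is replaced by $\alpha+\delta h$, with $h\in\sA^{0,\bullet}(\wedge B^\vee)$ of degree $-2$.
\end{Prop}

\begin{proof}
By Lemma \ref{closed} and Stokes' theorem, $\int_U\Ber$ kills $D$ of any compactly supported element. Two cutoffs differ by $\psi-\psi'=D(\psi\lambda'-\psi'\lambda)$, which proves independence of $\psi$. The integral is also unchanged if we add to $\Phi$ a term $Dy$ with $y$ of positive holomorphic form degree, since
\[ (e^{\Phi+Dy}-e^\Phi)\gamma=D\Big(y\,\frac{e^{Dy}-1}{Dy}\,e^\Phi\gamma\Big). \]

Replacing $\nabla$ by $\nabla+y^j\partial_j$ adds $\delta y^j$ to $\Theta^j$, so it adds $D(y^je_j)$ to $\Phi$.

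Let $D',\Phi'$ belong to $\alpha+\delta h$. The substitution $e_j\mapsto e_j-\partial_jh$ is an isomorphism $(\sL,D')\to(\sL,D)$ which preserves $\Ber$ and takes cutoffs to cutoffs. It sends $\Phi'$ to $\Phi+\nabla\delta h-\Theta^j\partial_jh=\Phi-D\nabla h$.
\end{proof}

\subsection{Reduction}
Suppose that $B=B_1\oplus Q$ and that the component $\beta_Q$ is transverse to zero, with zero locus $U_1$. Restricting to $U_1$ and setting the variables $\xi_Q$ to zero gives a Koszul datum $(U_1,B_1,\beta_1,\alpha|_1)$. Its degeneracy locus $Z_1$ contains $Z$. Let $\Eu_1$ be its virtual form.

\begin{Prop}\label{reduction}
If the support of $\gamma$ meets $Z_1$ in a compact set, then
\[ \int_U\Eu\wedge\gamma=\int_{U_1}\Eu_1\wedge\gamma. \]
\end{Prop}

\begin{proof}
Put $n=\dim U$ and $q=\operatorname{rank}Q$. The Koszul complex of $\beta_Q$ resolves $\cO_{U_1}$. With the adjunction formula, this shows that restriction is a quasi-isomorphism of complexes of fine sheaves
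\[ \mathrm{res}:\big(\sA^{n,\bullet}_U(\wedge Q^\vee\ot\det Q),\ \db+\iota_{\beta_Q}\big)\to\big(\sA^{n-q,\bullet}_{U_1},\ \db\big). \]
We claim that every compactly supported cocycle $\Xi$ on the left satisfies
\begin{equation}\label{cauchy}
\Big(\frac{i}{2\pi}\Big)^q\int_U\Ber_Q\Xi=\int_{U_1}\mathrm{res}\,\Xi .
\end{equation}
Both sides are functionals on $H_c^{n-q,n-q}(U_1)$. By a partition of unity, this space is spanned by top forms $\mu$ supported in charts where $\beta_Q=(z_1,\dots,z_q)$ is part of a coordinate system. Let $\phi$ be a bump function at $0\in\CC$. Then $\mu$ is the restriction of the cocycle
\[ \Xi=\mu\prod_{j=1}^q\Big(\phi(z_j)+\db\phi(z_j)\frac{\xi^j}{z_j}\Big)dz_j\,e_j . \]
For this cocycle, \eqref{cauchy} is Cauchy's formula $\frac{i}{2\pi}\int_\CC\db\phi\wedge\frac{dz}{z}=1$. This proves the claim.

Now take $\nabla$ to be a direct sum. Take $\psi$ free of the variables $e_Q$, which is possible because omitting them from \eqref{lambda} leaves $D\lambda_0$ invertible off $Z_1$. Let $\Xi$ be the part of $\Ber_{B_1}(\psi e^\Phi\gamma)$ of holomorphic form degree $n$ and top degree in $e_Q$. It is a cocycle, as in Lemma \ref{closed}. The variables $e_Q$ enter it only through the factor $\prod_{j=1}^q\Theta^je_j$, which restricts to $\prod_{j=1}^q dz_j\,e_j$. Hence $\mathrm{res}\,\Xi$ is the part of $\Ber_{B_1}(\psi_1e^{\Phi_1}\gamma)$ of holomorphic degree $n-q$, where $\psi_1$ is the restricted cutoff. Apply \eqref{cauchy}.
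\end{proof}

\subsection{The element $\alpha$}
Fix a family, a presentation and a Hausdorff neighborhood $U$. Let $\pi:C_U\to U$ be the pulled back curve and put $W=\sum_i\ev_i^*w$.

Consider smooth $(0,\bullet)$-forms on the complement of the special points of $C_U$, with values in a holomorphic bundle on $C_U$. Call such a form \emph{admissible} if near each special point it is a finite sum of terms $\pi^*\mu\cdot s$, with $\mu$ a smooth form on $U$ and $s$ a holomorphic section. Admissible forms are closed under products and $\db$, and they can be restricted to the markings. Admissible partitions of unity exist: over small open subsets of $U$ take bump functions constant near the special points, and patch these on $U$.

For admissible forms with values in $\omega^{\log}$, let $\tr$ be $i/2\pi$ times integration over the fibers. We regard it as an odd operator, linear over $\sA^{0,\bullet}_U(\wedge B^\vee)$. Thus $\tr(\varphi\ot s)=\frac{i}{2\pi}\int\varphi\wedge s$ for a $(0,1)$-form $\varphi$. The integrand vanishes near the special points, so the result is smooth. We have
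\begin{equation}\label{stokes}
\delta\circ\tr+\tr\circ\,\delta=\sum_i\Res_{\sG_i}.
\end{equation}
For forms supported away from the special points, this is Stokes' theorem. It remains to treat $\phi s$, with $s$ holomorphic and $\phi$ a bump function at a special point. Here $\tr(\phi s)=0$, and $\tr(\db\phi\cdot s)$ is the sum of the residues of $s$ on the fiber. This sum is $\Res_{\sG_i}s$ at a marking, and is zero at a node and on its smoothings.

Choose an admissible splitting $\sigma$ of \eqref{pres}, by patching local holomorphic splittings. View $\sigma$ as a section of $B^\vee\ot\cF$ of degree $-1$. Let $a$ be the tautological section of $\cF$ on $C_U$. Both $a$ and $\delta\sigma$ map to $\beta$ in $\cF/\cV$. Therefore
\[ \hat u:=a-\delta\sigma \]
is an admissible $\delta$-closed form of degree $0$ with values in $\wedge B^\vee\ot\cV$. Its coefficients are even, so we may substitute it into $w$. By $\kappa$, the result takes values in $\wedge B^\vee\ot\omega^{\log}$. Define
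\begin{equation}\label{alpha}
\alpha:=-\tr w(\hat u).
\end{equation}

\begin{Prop}\label{datum}
The tuple $(U,B,\beta,\alpha)$ is a Koszul datum for $W$, with degeneracy locus $\{dw(u)=0\}\subset M$. Changing $\sigma$ changes $\alpha$ by a $\delta$-exact term.
\end{Prop}

\begin{proof}
Since $\sigma$ takes values in $\cE$, the forms $\hat u$ and $a$ have the same values at the markings. So $w(\hat u)$ is closed with residues $\ev_i^*w$, and \eqref{stokes} gives $\delta\alpha=-W$.

At a point $u\in M$ and for $b\in B$ we have $\alpha_0(b)=\pm\frac{i}{2\pi}\int_C\langle\db\sigma(b),dw(u)\rangle$. The form $\db\sigma(b)$ represents the image of $b$ in $H^1(C,\cV(-\sG))$, and every class arises in this way. The Serre dual of this space is $H^0(C,\cV^\vee\ot\omega^{\log})$, which contains $dw(u)$. Hence $\alpha_0=0$ if and only if $dw(u)=0$.

Another splitting has the form $\sigma+s$, with $s$ valued in $\cV(-\sG)$. It changes $w(\hat u)$ by $-\delta\int_0^1\langle dw(\hat u-t\delta s),s\rangle\,dt$. The integrand has no residues, so the last claim follows from \eqref{stokes}.
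\end{proof}

\subsection{Independence}
Let $\gamma=\ev_1^*\gamma_1\wedge\dots\wedge\ev_r^*\gamma_r\wedge f^*\tau$. Here the $\gamma_i$ are $(\db+dw\wedge)$-closed forms on $I\cX$, $f$ is a map from $S$ to an orbifold, and $\tau$ is $\db$-closed. We write
\[ \int_{[M]}\gamma:=\int_U\Eu\wedge\gamma . \]

\begin{Thm}\label{independence}
The integral $\int_{[M]}\gamma$ is independent of all choices.
\end{Thm}

\begin{proof}
Propositions \ref{invariance} and \ref{datum} deal with $\psi$, $\nabla$ and $\sigma$. The cutoff can be supported arbitrarily near $Z$, so the choice of $U$ does not matter.

Given two presentations, add their extension classes to obtain a presentation with $B=B_1\oplus B_2$. The map $A\to B_2$ is onto with kernel $A_1$. So $\beta_2$ is transverse to zero, and its zero locus is a Hausdorff neighborhood for the first presentation. Take $\sigma=\sigma_1+\sigma_2$. Setting $\beta_2$ and the variables $\xi_{B_2}$ to zero turns $\hat u$ and $\alpha$ into their counterparts for the first presentation. By Proposition \ref{reduction}, the sum gives the same integral as the first presentation. By symmetry, so does the second.
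\end{proof}

\begin{Rmk}\label{functorial}
Let $S'\to S$ be a proper map of DM type from a smooth stack. All choices for $M$ pull back to choices for the family $M\times_SS'$, so the virtual form pulls back. For a product of families, carried by the disjoint union of the curves, we may take $B=B_1\boxplus B_2$, $\Phi=\Phi_1+\Phi_2$ and $\psi=\psi_1\psi_2$. The virtual form is then the product of the virtual forms.
\end{Rmk}

\section{GLSM cohomological invariants}\label{s4}

\subsection{State space and pairing}
Let $\sH^\pm=\mathbb H^*(I\cX,(\Omega^\bullet_{I\cX},\pm dw))$, so that $\sH=\sH^+$.

\begin{Lemma}\label{state}
The spaces $\sH^\pm$ are finite dimensional. They are computed by smooth forms with differential $\db\pm dw\wedge$, with or without compact support. Representatives may be supported in any given neighborhood of the critical locus. Integration is a perfect pairing between $\sH^-$ and $\sH^+$. The same holds for $(I\cX)^m$ and $(\sH^\pm)^{\ot m}$.
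\end{Lemma}

\begin{proof}
At a point of $V^h$ the covector $dw$ is $h$-invariant, so it vanishes if its restriction to $V^h$ does. Hence the critical locus in $I\cX$ is finite over the one in $\cX$, and is proper. The cohomology sheaves of $(\Omega^\bullet,\pm dw)$ are coherent and supported on it. This gives finiteness and, by GAGA and the Dolbeault lemma, the statements about forms. As the cohomology is finite dimensional, the differentials have closed range. Serre's duality between forms and compactly supported currents \cite{Se} then gives the perfect pairing. The last statement follows from the K\"unneth formula.
\end{proof}

Let $\inv(x,h)=(\zeta x,h^{-1})$. This automorphism of $I\cX$ takes $w$ to $-w$. Its square is isomorphic to the identity, since $J\in G$. It follows that the pairing
\[ \eta(\gamma_1,\gamma_2)=\int_{I\cX}\gamma_1\wedge\inv^*\gamma_2, \]
computed with $\gamma_1$ compactly supported, is nondegenerate and supersymmetric.

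\subsection{GLSM invariants}
Let $f:\fB\to\Mb_{g,r}$ be the stabilization map, and let $\langle\,,\rangle$ be the Poincar\'e pairing.

\begin{Def}\label{Omega}
For $\gamma\in\sH^{\ot r}$, the class $\Omega_{g,r,d}(\gamma)$ is determined by
\[ \langle\Omega_{g,r,d}(\gamma),\tau\rangle=\int_{[LG_{g,r,d}]}\br\;\ev^*\gamma\wedge f^*\tau\qquad\text{for all }\tau\in H^*(\Mb_{g,r},\CC). \]
\end{Def}

\subsection{Insertions}
Let $T\to(I\cX)^m$ be a finite map from a smooth stack on which $w^{\boxplus m}$ vanishes. By Lemma \ref{state}, there is a unique even class $[T]\in\sH^{\ot m}$ such that
\begin{equation}\label{class}
\int_{(I\cX)^m}\mu\wedge[T]=\int_T\mu
\end{equation}
for all compactly supported $(\db-dw^{\boxplus m}\wedge)$-closed $\mu$. Both the inverse pairing and the unit will be of this form, so one proposition computes both insertions.

Let $\wt M$ be a family over $\wt S$ which has a presentation. Write its markings as $\sG\sqcup\Sigma$, where $\Sigma$ consists of the last $m$. Suppose that $M=\wt M\times_{(I\cX)^m}T$ is a family with markings $\sG$ over some $S\to\wt S$. Suppose also that a proper quasi-finite map $\epsilon:\wt C_S\to C$ identifies the data $(C,P,\kappa,u)$ of the two families away from $\Sigma$, and that:
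\begin{enumerate}
\item[(a)] $\epsilon_*(\wt\cV(-\Sigma))\subset\cV\subset\epsilon_*\wt\cV$;
\item[(b)] the values along $\Sigma$ allowed by $\cV$ are those prescribed by $T$. That is, on semistable parts of total spaces over $S$ and $\wt S$,
\[ \tot\pi_*\big(\cV/\epsilon_*(\wt\cV(-\Sigma))\big)^{ss}=\tot\wt\pi_*(\wt\cV|_\Sigma)^{ss}\times_{(I\cX)^m}T. \]
\end{enumerate}

\begin{Prop}\label{insertion}
The family $M$ has a presentation. If $\gamma$ is a product of classes at the markings $\sG$ and a class $f^*\tau$ coming from $\wt S$, then
\[ \int_{[\wt M]}\gamma\wedge\ev_\Sigma^*[T]=\int_{[M]}\gamma . \]
\end{Prop}

\begin{proof}
Start with a presentation of $\wt M$, pulled back to $S$. Apply the exact functor $\epsilon_*$, restrict the extension to $\pi^*B\subset\epsilon_*\wt\pi^*B$, and push it out along
\[ \epsilon_*(\wt\cV(-\sG-\Sigma))\subset\cV(-\sG). \]
This inclusion has finite colength on fibers, so it is onto on $H^1$. We thus obtain a presentation of $M$ with the same bundle $B$. Its bundle $A$ consists of the elements of $\wt A_S$ whose values along $\Sigma$ are allowed by $\cV$. By (b), we may take $U=\wt U\times_{(I\cX)^m}T$.

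Near $\Sigma$, an admissible splitting $\wt\sigma$ differs from a holomorphic one by terms $\pi^*\mu\cdot s$ with $s$ valued in $\wt\cV(-\Sigma)$. By (a), it is therefore also an admissible splitting on $C_U$. With this choice $\hat u$ is the same on both curves. By \eqref{alpha}, $\alpha$ is the pullback of $\wt\alpha$, and so we may take $\Eu$ to be the pullback of $\wt\Eu$.

Finally, let $\mu$ be the integral of $\wt\Eu\wedge\gamma$ along the fibers of the submersion $\ev_\Sigma$. It is compactly supported and $(\db-dw^{\boxplus m}\wedge)$-closed. Integration along the fibers of a submersion commutes with base change, so the claim is \eqref{class}.
\end{proof}

\section{The cohomological field theory}\label{s5}

We verify the axioms one degree at a time. They then hold for the series $\sum_dq^d\Omega_{g,r,d}$.

\subsection{$S_r$-covariance axiom}
A permutation of the markings is an automorphism of the family $LG_{g,r,d}$, compatible with $\ev$ and $f$. By Theorem \ref{independence} it preserves $\int_{[LG_{g,r,d}]}$. So $\Omega_{g,r,d}$ is $S_r$-equivariant, with the Koszul signs that come from reordering the forms $\ev_i^*\gamma_i$.

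\subsection{Tree and loop gluing axioms}
Let $\rho_t:\Mb_{g_1,r_1+1}\times\Mb_{g_2,r_2+1}\to\Mb_{g,r}$ and $\rho_l:\Mb_{g-1,r+2}\to\Mb_{g,r}$ be the gluing maps. The axioms are
\begin{align}
\rho_t^*\Omega_{g,r,d}(\gamma)&=\sum_{d_1+d_2=d}(\Omega_{g_1,r_1+1,d_1}\ot\Omega_{g_2,r_2+1,d_2})(\gamma\ot\eta^{-1}),\label{tree}\\
\rho_l^*\Omega_{g,r,d}(\gamma)&=\Omega_{g-1,r+2,d}(\gamma\ot\eta^{-1}),\label{loop}
\end{align}
where the two factors of $\eta^{-1}\in\sH^{\ot2}$ are placed at the new markings.

\subsubsection{Setup for the proof}
Let $\Delta$ be the map $(\mathrm{id},\inv):I\cX\to(I\cX)^2$, and write $[\Delta]=\sum_jT_j\ot T^j$. Applying \eqref{class} to $\mu=\inv^*\gamma_1\boxtimes\inv^*\gamma_2$ gives $\sum_j\eta(\gamma_1,T_j)\eta(T^j,\gamma_2)=\eta(\gamma_1,\gamma_2)$. Thus $[\Delta]=\eta^{-1}$.

Let $\rho:\Mb'\to\Mb_{g,r}$ be either gluing map, and put $M=LG_{g,r,d}$. Let $\wt M$ be $\coprod_{d_1+d_2=d}LG_{g_1,r_1+1,d_1}\times LG_{g_2,r_2+1,d_2}$ or $LG_{g-1,r+2,d}$ accordingly. Let $\fB'$ parametrize objects of $\fB$ with a node and an ordering of its branches, such that cutting the node gives a curve of the type of $\Mb'$. The stack $\fB'$ is smooth, and $\fB'\to\fB$ is finite and unramified. Let $k$ be the order of the node. Let $\fB''\to\fB'$ be the node itself, which is a $\mu_k$-gerbe. Write $M'$ and $M''$ for the pullbacks of $M$, and $f'$ for the maps to $\Mb'$.

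\subsubsection{Proof of \eqref{tree} and \eqref{loop}}
For $\tau\in H^*(\Mb',\CC)$ we have
\begin{align*}
\langle\rho^*\Omega_{g,r,d}(\gamma),\tau\rangle
&\overset{(1)}{=}\int_{[M]}\br\;\ev^*\gamma\wedge f^*\rho_*\tau\\
&\overset{(2)}{=}\int_{[M']}\br k\;\ev^*\gamma\wedge f'^*\tau\\
&\overset{(3)}{=}\int_{[M'']}\br k^2\;\ev^*\gamma\wedge f'^*\tau\\
&\overset{(4)}{=}\int_{[\wt M]}\br\,\br_{r+1}\br_{r+2}\;\ev^*(\gamma\ot\eta^{-1})\wedge f'^*\tau .
\end{align*}
Equality (1) is the definition. For (2), consider a node of the stabilized curve. Its smoothing parameter pulls back to a unit times $\prod t_j^{k_j}$, where the product runs over the nodes of the chain contracted to it. So (2) follows from Lemma \ref{divisor} and Remark \ref{functorial}. Equality (3) holds because $\fB''\to\fB'$ has degree $1/k$. Equality (4) is Proposition \ref{insertion}, which applies by Lemma \ref{cut} below. It holds for each pair $(d_1,d_2)$ separately, so only finitely many pairs contribute.

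The last line is the right side of \eqref{loop} paired with $\tau$. In the tree case it is the right side of \eqref{tree} paired with $\tau$, by Remark \ref{functorial} and Fubini's theorem. \qed

\subsubsection{A lemma}
\begin{Lemma}\label{cut}
Cutting the node identifies $M''$ with $\wt M\times_{(I\cX)^2,\Delta}I\cX$. Conditions \textup{(a)} and \textup{(b)} hold for the normalization $\epsilon$ at the node.
\end{Lemma}

\begin{proof}
Consider a balanced orbicurve with a node, an ordering of the branches and a section of the node. This is equivalent to the cut curve with two markings $p,q$ of equal order, each with a section. Indeed, the sections identify both gerbes with $B\mu_k$, and one glues by inverting the band \cite[\S5.1]{AGV}.

To descend $P$ is to give an isomorphism $P_p\to P_q$ which inverts the monodromy. The map $\kappa$ descends exactly when this isomorphism changes the sign of the residue. Since $\chi(\zeta)=-1$, this means that it is $\zeta$ times an isomorphism of the $G$-reductions.

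The sections of $\cV$ are the sections of $\wt\cV$ whose values at $p$ and $q$ correspond. This gives (a). It also shows that a gluing with a semistable value at the node amounts to two semistable values with an isomorphism $\inv(\ev_p)\cong\ev_q$, which is (b). Stability is unaffected by cutting, because $\epsilon^*\omega_C^{\log}=\omega^{\log}_{\wt C}$.
\end{proof}

\subsection{Forgetting tails axiom}
From now on $\nu$ is large, $0\le c_i\le d_w$, and \eqref{dagger} holds. Let $V_c\subset V$ be the subspace of $R$-charge $c$, and put $\cX_0=[V_0^{ss}/G]$. This is a closed substack of the sector of $J$ in $I\cX$, and $w$ vanishes on it. The unit is
\[ \one:=[\cX_0]\in\sH . \]
Let $\rho_f:\Mb_{g,r+1}\to\Mb_{g,r}$ forget the last marking. The axiom is
\begin{equation}\label{tails}
\Omega_{g,r+1,d}(\gamma\ot\one)=\rho_f^*\Omega_{g,r,d}(\gamma).
\end{equation}

\subsubsection{Setup for the proof}
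If the critical locus is empty, then $\sH$ and all invariants vanish. Otherwise, being proper, it contains a point fixed by $\CR$ up to isomorphism. By \eqref{dagger}, $V_0^{ss}$ is then nonempty. Some semi-invariant of weight $m\nu$, $m>0$, is nonzero on $V_0$, so $\nu$ is trivial on $\CR$. As $c_i\ge0$, all such semi-invariants are functions on $V_0$. Therefore
\begin{equation}\label{hybrid}
V^{ss}=V_0^{ss}\times\bigoplus_{c>0}V_c .
\end{equation}

Put $M^+=LG_{g,r+1,d}\times_{I\cX}\cX_0$, using the last marking. Let $U$ be a Hausdorff neighborhood for $LG_{g,r,d}$. The curve $C_U$ is an orbifold, since $U$ is smooth over the stack of orbicurves. Write $f_+$ for the maps to $\Mb_{g,r+1}$.

\subsubsection{Proof of \eqref{tails}}\label{tailproof}
For $\tau\in H^*(\Mb_{g,r+1},\CC)$ we have
\begin{align*}
\langle\Omega_{g,r+1,d}(\gamma\ot\one),\tau\rangle
&\overset{(1)}{=}d_w\int_{[M^+]}\br\;\ev^*\gamma\wedge f_+^*\tau\\
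&\overset{(2)}{=}\int_{C_U}\pi^*(\br\,\Eu\wedge\ev^*\gamma)\wedge f_+^*\tau\\
&\overset{(3)}{=}\int_U\br\,\Eu\wedge\ev^*\gamma\wedge f^*\rho_{f*}\tau\\
&\overset{(4)}{=}\langle\rho_f^*\Omega_{g,r,d}(\gamma),\tau\rangle .
\end{align*}
Equality (1) follows from Proposition \ref{insertion} and Lemma \ref{hecke}(1) below, as $J$ has order $d_w$. Equality (2) is Lemma \ref{hecke}(2). Equality (3) is Lemma \ref{curve}, and (4) is the definition. \qed

\subsubsection{A lemma}
Let $\fB^\bullet$ parametrize objects $(C',P',\kappa')$ of $\fB_{g,r,d}$ with a nonspecial point $x$. Let $M^\bullet$ parametrize in addition a section $u'$ without base points, such that the result is stable when $x$ is counted as a special point.

\begin{Lemma}\label{hecke}
\begin{enumerate}
\item The stack $M^+$ is a $\mu_{d_w}$-gerbe over $M^\bullet$. The data $(C',P',\kappa',u')$ make it a family with $r$ markings, which satisfies \textup{(a)} and \textup{(b)} for $T=\cX_0$.
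\item Suppose that $2g-2+r>0$, or that $(g,r)=(0,2)$ and $d(\theta)>0$. Then $M^+$ has a Hausdorff neighborhood which is a $\mu_{d_w}$-gerbe over $C_U$, with virtual form pulled back from $U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $S^+\subset\fB_{g,r+1,d}$ be the locus where the last marking $\Sigma$ has monodromy $J$. For $(\wt C,\wt P,\wt\kappa)$ in $S^+$, let $\epsilon:\wt C\to C'$ remove the stack structure at $\Sigma$, and put $x=\epsilon(\Sigma)$. Twist $\wt P$ by $\cO(-\Sigma)$ through the central subgroup $\CR$. The result has trivial monodromy at $\Sigma$, so it descends to a bundle $P'$ on $C'$ of degree $d$. As $\cO(d_w\Sigma)=\epsilon^*\cO(x)$, the map $\wt\kappa$ identifies $P'(\CC_\chi)$ with $\omega^{\log}_{C'}$ for the first $r$ markings. These steps are reversible, up to the choice of a section of $\Sigma$. So $S^+\to\fB^\bullet$ is a $\mu_{d_w}$-gerbe.

In $R$-charge $c$ we have $\wt\cV_c=(\epsilon^*\cV'_c)(c\Sigma)$. Hence
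\[ \epsilon_*\wt\cV_c=\cV'_c\big(\lfloor c/d_w\rfloor x\big),\qquad
\epsilon_*(\wt\cV_c(-\Sigma))=\cV'_c\big(\lfloor(c-1)/d_w\rfloor x\big). \]
Since $0\le c\le d_w$, this gives (a) and $\cV'/\epsilon_*(\wt\cV(-\Sigma))=\cV'_0|_x$, which is (b). In particular, sections $\wt u$ with value in $V_0$ at $\Sigma$ correspond to sections $u'$ of $\cV'$, and that value is the $V_0$-component of $u'(x)$. By \eqref{hybrid}, it is semistable exactly when $u'(x)$ is. The twist does not change $P(\CC_\nu)$, so the stability conditions agree.

(2) Let $\fC\to\fB$ be the universal curve. A point $x$ of an orbicurve $C$ determines a contraction $\epsilon':C'\to C$ and a nonspecial point of $C'$ over $x$. If $x$ is special of order $k$, one inserts a component $[\PP^1/\mu_k]$ there; otherwise $C'=C$. This works in families, and $\RR\epsilon'_*\cO=\cO$. For maps to a DM stack, it is inverse to forgetting an untwisted marking and contracting the component which becomes unstable. See \cite[\S9.1]{AV} and \cite[\S8.1]{AGV}.

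Pulling back $(P,\kappa)$ along $\epsilon'$ defines a map $\fC\to\fB^\bullet$, and this map is \'etale. Indeed, on the level of curves, the branch coordinates of $\fC$ at a special point become the smoothing parameters of the nodes on the new component. On the level of bundles, $\RR\epsilon'_*\cO=\cO$ identifies the deformation theories. It also identifies sections of $\cV$ and $\cV'$. We obtain an \'etale map from the universal curve of $LG_{g,r,d}$ to $M^\bullet$.

This map is an equivalence on $\CC$-points, and so an isomorphism. To see this, take a point of $M^\bullet$ which is unstable without $x$. The component $E\ne C'$ through $x$ is rational, with two special points and $\nu$-degree zero. Near $E$ the bundle $\omega^{\log}$ is trivial, so $u'$ is an ordinary representable map to $\cX$ there. The coarse space of $\cX$ is projective over an affine variety and polarized by $\theta$. Hence $E$ maps to a residual gerbe. As $\pi_1(\CC^\times)$ is cyclic, $u'|_E$ has the form
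\begin{equation}\label{football}
E=[\PP^1/\mu_k]\to B\mu_k\to\cX .
\end{equation}
The contraction just recalled is local around $E$. It therefore applies and gives the inverse.

Consequently we may view $M^+$ as a family over the $\mu_{d_w}$-gerbe $\fC\times_{\fB^\bullet}S^+$ over $\fC$. This does not change its integrals, since the new base is \'etale over $S^+$. Pull back a presentation of $LG_{g,r,d}$ by $\epsilon'$, and push it out along $\epsilon'^*(\cV(-\sG))\to\cV'(-\sG')$. Since $\RR\epsilon'_*(\cV'(-\sG'))=\cV(-\sG)$, the result is a presentation, with the same $A$ and $B$. Only special points of $C$ are modified, so the pullback of $\sigma$ is admissible and the integral \eqref{alpha} is unchanged. The whole Koszul datum is thus pulled back from $U$.
\end{proof}

\subsection{Metric axiom}
The last axiom is
\begin{equation}\label{metric}
\Omega_{0,3,d}(\gamma_1\ot\gamma_2\ot\one)=\begin{cases}\eta(\gamma_1,\gamma_2)&\text{if }d=0,\\0&\text{otherwise.}\end{cases}
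\end{equation}

\subsubsection{Proof of \eqref{metric}}
If $d(\theta)<0$, the moduli space is empty. If $d(\theta)>0$, equalities (1) and (2) of \S\ref{tailproof} hold with $\tau=1$. The integrand on $C_U$ is then pulled back from $U$, so the integral vanishes.

Let $d(\theta)=0$. For a point of $M^\bullet$, stability forces $C'$ to be irreducible. As above, $u'$ has the form \eqref{football}. In particular $d=0$ and $H^1(C',\cV')=0$. Pullback along $[\PP^1/\mu_k]\to B\mu_k$ preserves cohomology, hence deformations, and $x$ rigidifies the curve. So $M^\bullet$ is the stack of representable maps $B\mu_k\to\cX$, $k\ge1$, with sections of the two markings added. The stack of such maps is $I\cX$. Therefore $\ev_1:M^+\to I\cX$ is proper and \'etale of degree $1/(\br_1\br_2d_w)$. The form $dz/z$ which trivializes $\omega^{\log}$ has opposite residues at the two markings, so $\ev_2=\inv\circ\ev_1$ locally on $M^+$.

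Since $H^1(C',\cV')=0$, the map $A\to B$ is onto along $M^+$, so $\beta$ is transverse to zero. The locus $Z$ is the preimage of the critical locus under $\ev_1$. Choose $\gamma_1$ with compact support so close to the critical locus that its preimage in $M^+$ lies in the Hausdorff neighborhood. Equality (1) of \S\ref{tailproof} and Proposition \ref{reduction} with $Q=B$ now give
\[ \Omega_{0,3,0}(\gamma_1\ot\gamma_2\ot\one)=\int_{M^+}\br_1\br_2d_w\;\ev_1^*(\gamma_1\wedge\inv^*\gamma_2)=\eta(\gamma_1,\gamma_2). \]
This proves \eqref{metric}. \qed

\appendix

\section{Hausdorff neighborhoods and base change}\label{appA}

\begin{Lemma}\label{haus}
Let $\fU$ be a smooth analytic DM stack with separated diagonal, $M\subset\fU$ a closed separated substack, and $Z\subset M$ a compact closed substack. There are an orbifold $U$ and an \'etale map $U\to\fU$ such that $U\times_\fU M\to M$ is an open immersion whose image contains $Z$. Any two such $U$ are isomorphic over $\fU$ near $Z$.
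\end{Lemma}

\begin{proof}
Present $\fU$ by an \'etale groupoid $R\rightrightarrows O$ of Hausdorff manifolds. Let $O_Z\subset O_M\subset O$ be the preimages of $Z$ and $M$. Choose a compact set $K\subset O_Z$ meeting every orbit in $O_Z$, and a compact neighborhood $K'$ of $K$ in $O_M$. Since $M$ is separated, the arrows with both ends in $K'$ form a compact set. Let $L$ be a compact neighborhood of this set in $R$.

Let $N_1\supset N_2\supset\cdots$ be compact neighborhoods of $K$ in $O$ with intersection $K$. Let $R_n$ be the set of arrows in $L$ with both ends in $N_n$. These compact sets decrease to the groupoid $R|_K$, which lies in the interior of $L$. By compactness, for large $n$ the interior of $L$ contains $R_n$, all inverses and composites of arrows of $R_n$, and all identities of $N_n$. Also $N_n\cap O_M\subset K'$ for large $n$.

Thus $R_n$ is a compact open subgroupoid of $R|_{N_n}$, and it contains all arrows between points of $N_n\cap O_M$. Its restriction to the interior of $N_n$ is a proper \'etale groupoid. This groupoid defines $U$.

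Given $U_1$ and $U_2$, apply the construction to $U_1\times_\fU U_2$. We get an orbifold with \'etale maps to $U_1$ and $U_2$ which are isomorphisms over $Z$. An \'etale map of orbifolds which is an isomorphism over a compact set is an open immersion near that set.
\end{proof}

In the next two lemmas, $f:U\to Y$ is a holomorphic map to a compact orbifold, and $\mu$ is a compactly supported $\db$-closed form on $U$. Pushforward in Dolbeault cohomology is the adjoint of pullback.

\begin{Lemma}\label{divisor}
Let $\rho:Y'\to Y$ and $j:U'\to U$ be finite unramified maps of orbifolds of codimension one, and let $f':U'\to Y'$ cover $f$. Let $k$ be a locally constant positive integer on $U'$. Suppose that, locally on $U$, the equation $t$ of each branch of $Y'$ pulls back to a unit times $\prod t_l^{k_l}$, where the $t_l$ are the equations of the branches of $U'$ mapping to it. Then for every Dolbeault class $\tau$ on $Y'$,
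\[ \int_U\mu\wedge f^*\rho_*\tau=\int_{U'}k\,j^*\mu\wedge f'^*\tau . \]
\end{Lemma}

\begin{proof}
Let $H$ be the image of $\rho$. Extend a holomorphic form from each branch, multiply by $dt/t$, and add. This gives a well defined sheaf map
\[ \rho_*\Omega^p_{Y'}\to\Omega_Y^{p+1}(*H)/\Omega_Y^{p+1}. \]
By Cauchy's formula, its composite with the connecting homomorphism is the pushforward $H^q(\Omega^p_{Y'})\to H^{q+1}(\Omega_Y^{p+1})$, up to a universal constant. The same description applies to $j$. Now $f^*(dt/t)=\sum k_l\,dt_l/t_l$ modulo holomorphic forms. Naturality of the connecting homomorphism gives $f^*\rho_*\tau=j_*(kf'^*\tau)$.
\end{proof}

\begin{Lemma}\label{curve}
Let $\rho:Y^+\to Y$ and $\pi:C\to U$ be proper families of nodal orbicurves with smooth total spaces, and let $f_+:C\to Y^+$ cover $f$. Suppose that, over a dense open subset of $U$, the fibers of both families are smooth and $f_+$ has degree one on fibers. Then for every Dolbeault class $\tau$ on $Y^+$,
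\[ \int_C\pi^*\mu\wedge f_+^*\tau=\int_U\mu\wedge f^*\rho_*\tau . \]
\end{Lemma}

\begin{proof}
Pushing forms forward as currents gives a morphism $\RR\rho_*\Omega^{p+1}_{Y^+}\to\Omega_Y^p[-1]$ which induces $\rho_*$. The source has no cohomology above degree $1$. So this morphism is truncation followed by a sheaf map $R^1\rho_*\Omega_{Y^+}^{p+1}\to\Omega^p_Y$. The same holds for $\pi$. Truncation is natural, so it suffices to compare the two resulting maps $f^{-1}R^1\rho_*\Omega^{p+1}_{Y^+}\to\Omega^p_U$. Over the dense open subset both are integration over the fiber. Holomorphic forms which agree on a dense set are equal. Hence $f^*\rho_*=\pi_*f_+^*$.
\end{proof}

\section{Comparison with the Todd--Chern class}\label{appB}

We first compare the virtual form with a supertrace, and then unwind the definitions of \cite{FK}.

\subsection{A Gaussian identity}
To an element $x=x_0+x^je_j$ which is at most linear in the $e_j$, associate the operator $\hat x=x_0+x^j\partial_j$ on the exterior algebra in the $\xi^j$. Put $\td(R)=\det\big(R/(1-e^{-R})\big)$. The following is a variant of the formula of \cite{MQ}.

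\begin{Lemma}\label{gauss}
Let $x=x_0(\xi)+(v^j-R^j_k\xi^k)e_j$ be even, where $v^j$ and $R^j_k$ do not involve $\xi$ and $x_0$ is any polynomial in $\xi$. Then
\[ \td(R)\str e^{\hat x}=\Ber e^x \]
as power series in the coefficients of $x$.
\end{Lemma}

\begin{proof}
It suffices to treat the case where $R$ is a small invertible complex matrix. The translation $\xi\mapsto\xi+R^{-1}v$ preserves $\Ber$. It acts on operators by conjugation, so it also preserves $\str$. We may therefore assume $v=0$. Then $\hat x$ is triangular for the degree in $\xi$, with diagonal part $x_0(0)-R^j_k\xi^k\partial_j$. Hence $\str e^{\hat x}=e^{x_0(0)}\det(1-e^{-R})$. In $e^x$, the factor of top degree in $e$ already has top degree in $\xi$. Hence $\Ber e^x=e^{x_0(0)}\det R$.
\end{proof}

Let $(U,B,\beta,\alpha)$ be a Koszul datum with $Z$ compact. The operator $\mathbb A=\delta+\alpha$ on $\sA^{0,\bullet}(\wedge B^\vee)$ has square $-W$. Consider the complex
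\begin{equation}\label{End}
\big(\sA^{\bullet,\bullet}(\End\wedge B^\vee),\ [\mathbb A,\cdot\,]-dW\wedge\big).
\end{equation}
From the definition of $D$ and from \eqref{Theta}, we have $\widehat{Dx}=[\mathbb A,\hat x]$ and $\hat\Phi=[\nabla,\mathbb A]$. So $\exp[\nabla,\mathbb A]$ is a cocycle in \eqref{End}. The complex is acyclic off $Z$, because $[\mathbb A,\hat\lambda_0]$ is invertible there. The class of $\exp[\nabla,\mathbb A]$ therefore has a unique lift to cohomology with support in $Z$. Let $\ch_Z(\mathbb A)$ be the supertrace of this lift.

\begin{Prop}\label{tdch}
The class $(i/2\pi)^b\td(R)\ch_Z(\mathbb A)$ has pure degree $2b$. Its image in compactly supported cohomology is represented by $\Eu$.
\end{Prop}

\begin{proof}
On $U\times[0,\infty)$ put $\Phi_t=\Phi-(D+d_t)(t\lambda_0)$. Both $\exp\Phi_t$ and $\exp\hat\Phi_t$ are closed for the twisted differentials, extended by $d_t$. Each is $e^{-t(|\beta|^2+|\alpha_0|^2)}$ times a polynomial in $t$, so it can be integrated over $t\in[0,\infty)$ off $Z$. The value at $t=0$ and this integral form a relative cocycle on $(U,U\smallsetminus Z)$. These two cocycles represent the unique lifts of $e^\Phi$ and $\exp[\nabla,\mathbb A]$ to cohomology with support in $Z$.

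The coefficients $\bar\alpha_0^j$ in \eqref{lambda} are functions, so $\Phi_t$ has the shape required in Lemma \ref{gauss}. Thus $\Ber$ of the first cocycle equals $\td(R)\str$ of the second. The first has degree $0$, and $\Ber$ raises degree by $2b$.

Finally, $(\sL,D-dW\wedge)$ is acyclic off the compact set $Z$. Its cohomology is therefore the same with support in $Z$, with compact support, or with arbitrary support. So the compactly supported cocycle $\psi e^\Phi$ represents the image of the lift of $e^\Phi$.
\end{proof}

\subsection{The construction of Favero and Kim}
The invariants of \cite[\S\S2.4, 3, 4]{FK} are defined as follows. One chooses a $\pi_*$-acyclic resolution $0\to\cV\to\mathcal A\to\mathcal B\to0$, and a map $\mathcal A\to\cV|_\sG$ with $\pi_*$-acyclic kernel which extends the restriction map. The vector bundles $A=\pi_*\mathcal A$ and $B=\pi_*\mathcal B$ give $\fU\subset\tot A$ and $\beta$. Let $\mathrm K(\beta)$ be the Koszul complex. Cup product, $w$ and the Grothendieck trace define a morphism
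\begin{equation}\label{FKa}
\Cone\big(\Sym[A\to B]\to\cO^{r}\big)\to\Cone\big(\RR\pi_*\omega^{\log}\to\cO^{r}\big)\cong\RR\pi_*\omega[1]\to\cO,
\end{equation}
which is the sum on $\cO^r$. Evaluating it on the tautological element of $\mathrm K(\beta)\ot[A\to B]$ gives a class $\mathfrak a\in\mathbb H^{-1}(\fU,\Cone(\cO^r\to\mathrm K(\beta)))$.

Next one takes the Thom--Sullivan--Godement resolution $\mathcal R$ of $\cO_\fU$. This is a flat resolution by a commutative dg algebra with acyclic terms. One represents $\mathfrak a$ by $(\alpha',(1,\dots,1))$ with $\alpha'\in\mathcal R\ot\mathrm K(\beta)$, and forms the factorization $\mathbb K=(\mathcal R\ot\mathrm K(\beta),d+\alpha')$ of $-W$. The virtual class is
\[ \br\,(i/2\pi)^b\td(B)\ch_Z(\mathbb K). \]
Here $\td(B)$ is the class of $\td(R)$. The class $\ch_Z(\mathbb K)$ is the supertrace of the lift, with support in $Z$, of the exponential of the Atiyah class of \cite{KP}. The invariants are obtained as in Definition \ref{Omega}, with the trace map of \cite[Appendix A]{FK} as the integral.

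\begin{Thm}\label{comparison}
For any choices in this construction, the resulting invariants are those of Definition \ref{Omega}. The unit of \cite{FK} is $[\cX_0]$.
\end{Thm}

\begin{proof}
\emph{The ambient space.} The sheaf $\cE=\ker(\mathcal A\to\cV|_\sG)\times_{\mathcal B}\pi^*B$ is an extension of $\pi^*B$ by $\cV(-\sG)$. It is a presentation because the kernel is acyclic. We have $\cF=\mathcal A\times_{\mathcal B}\pi^*B$, so Proposition \ref{ambient} returns the same $A$, $\beta$ and $\ev$. Let $U\to\fU^{an}$ be a Hausdorff neighborhood.

\emph{The integral.} The trace of \cite{FK} is computed on a generically finite cover. One writes a class supported on $Z$ as a sum of classes with compact support in small Hausdorff charts, and adds their integrals. As $U\to\fU^{an}$ is \'etale and an isomorphism over $Z$, the charts can be chosen to lift to $U$. So this trace is $\int_U$. The jet sequences and evaluation maps which define $\ch_Z$ commute with analytification and \'etale pullback. We may therefore work on $U$.

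\emph{The class $\mathfrak a$.} We compute \eqref{FKa} with Dolbeault forms on $C_U$ and currents on $U$. On the curve, the tautological element is the cocycle $(a,\mathrm{id}_B)$ of $\mathrm K(\beta)\ot[\cF\to\pi^*B]$. Subtracting the total differential of $\sigma$ turns it into $\hat u$. Since $\sigma$ maps to zero in $\cV|_\sG$, this homotopy respects the maps to $\cO^r$ used to form the cones.

The first arrow of \eqref{FKa} is defined by external product on the powers of the curve, restriction to the diagonal, and $w$. On forms, the first two steps give the wedge product. So this arrow sends the tautological element to $w(\hat u)$. The last arrow is $\tr$ on forms and the sum on $\cO^r$, with their relative sign fixed by \eqref{stokes}. Thus $(-\tr w(\hat u),(1,\dots,1))$ represents $\mathfrak a$.

\emph{The Chern character.} The Dolbeault resolution $\sA^{0,\bullet}$ is flat over $\cO_U$ \cite{Ma}. So tensoring $\mathbb K$ with $\sA^{0,\bullet}$, or tensoring $(\sA^{0,\bullet}(\wedge B^\vee),\mathbb A)$ with $\mathcal R$, does not change the object of the derived category. Both products have underlying algebra $\mathcal R\ot\sA^{0,\bullet}\ot\mathrm K(\beta)$. By the previous step, $\alpha'-\alpha=dh$ in this algebra for some $h$ of degree $-2$. The element $h$ is nilpotent, and multiplication by $e^{-h}$ intertwines $d+\alpha$ and $d+\alpha'$. Hence $\mathbb K\cong(\sA^{0,\bullet}(\wedge B^\vee),\mathbb A)$.

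The Atiyah class of a factorization is the class of its first jet sequence. The connection $\nabla$ splits this sequence termwise. So the Atiyah class is $(\mathrm{id},[\nabla,\mathbb A])$, and its exponential is $\exp[\nabla,\mathbb A]$. Locally $\alpha$ is cohomologous to a holomorphic section of $B^\vee$, so locally our factorization is the Dolbeault resolution of one of finite rank. It follows that \eqref{End} computes its derived endomorphisms with values in $(\Omega^\bullet,-dW)$, and that the categorical supertrace is the pointwise one. Thus $\ch_Z(\mathbb K)=\ch_Z(\mathbb A)$. Proposition \ref{tdch} now identifies the invariants.

\emph{The unit.} In the sector of $J$, the substack $\cX_0$ is cut out transversally by the tautological section of the bundle with fiber $V_{d_w}$. The unit of \cite{FK} is the class $(i/2\pi)^b\td\cdot\ch$, without supports, of a Koszul factorization of $w$ built on this section. By Lemma \ref{gauss} it is represented by $(i/2\pi)^b\Ber e^\Phi$. For compactly supported $\mu$, the element $\psi=1$ is a cutoff. So Proposition \ref{reduction} with $Q=B$ shows that this class satisfies \eqref{class} for $T=\cX_0$.
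\end{proof}

Together with \S\S\ref{s3}--\ref{s5}, this proves Theorem \ref{main}.

\begin{thebibliography}{CFGKS}

\bibitem[AGV]{AGV} D. Abramovich, T. Graber and A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008), 1337--1398.

\bibitem[AV]{AV} D. Abramovich and A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002), 27--75.

\bibitem[CL]{CL} H.-L. Chang and M.-L. Li, \emph{Virtual residue and an integral formalism}, arXiv:1508.02769.

\bibitem[CCK]{CCK} D. Cheong, I. Ciocan-Fontanine and B. Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015).

\bibitem[CO]{CO} D. Choa and J. Oh, \emph{Lagrangian classes in K-theory}, arXiv:2603.20660.

\bibitem[CFGKS]{CFGKS} I. Ciocan-Fontanine, D. Favero, J. Gu\'er\'e, B. Kim and M. Shoemaker, \emph{Fundamental factorization of a GLSM, Part I: Construction}, arXiv:1802.05247.

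\bibitem[FJR1]{FJR1} H. Fan, T. Jarvis and Y. Ruan, \emph{The Witten equation, mirror symmetry, and quantum singularity theory}, Ann. of Math. 178 (2013), 1--106.

\bibitem[FJR2]{FJR2} H. Fan, T. Jarvis and Y. Ruan, \emph{A mathematical theory of the gauged linear sigma model}, Geom. Topol. 22 (2018), 235--303.

\bibitem[FK]{FK} D. Favero and B. Kim, \emph{General GLSM invariants and their cohomological field theories}, arXiv:2006.12182.

\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Shrinking good coordinate systems associated to Kuranishi structures}, J. Symplectic Geom. 14 (2016).

\bibitem[GS]{GS} J. Guffin and E. Sharpe, \emph{A-twisted Landau--Ginzburg models}, arXiv:0801.3836.

\bibitem[KL]{KL} Y.-H. Kiem and J. Li, \emph{Quantum singularity theory via cosection localization}, J. Reine Angew. Math. 766 (2020).

\bibitem[KPa]{KPa} Y.-H. Kiem and H. Park, \emph{Cosection localization via shifted symplectic geometry}, arXiv:2504.19542.

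\bibitem[KP]{KP} B. Kim and A. Polishchuk, \emph{Atiyah class and Chern character for global matrix factorizations}, arXiv:1907.11441.

\bibitem[Ma]{Ma} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem[MQ]{MQ} V. Mathai and D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology 25 (1986), 85--110.

\bibitem[Ol]{Ol} M. Olsson, \emph{(Log) twisted curves}, Compos. Math. 143 (2007), 476--494.

\bibitem[Pan]{Pan} R. Pandharipande, \emph{Cohomological field theory calculations}, Proceedings of the ICM, Rio de Janeiro, 2018.

\bibitem[PaV]{PaV} P.-\'E. Paradan and M. Vergne, \emph{Quillen's relative Chern character is multiplicative}, in Algebraic analysis and around, Adv. Stud. Pure Math. 54, 2009.

\bibitem[Po]{Po} A. Polishchuk, \emph{Homogeneity of cohomology classes associated with Koszul matrix factorizations}, arXiv:1409.7115.

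\bibitem[PV]{PV} A. Polishchuk and A. Vaintrob, \emph{Matrix factorizations and cohomological field theories}, J. Reine Angew. Math. 714 (2016), 1--122.

\bibitem[Se]{Se} J.-P. Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. 29 (1955), 9--26.

\bibitem[TX]{TX} G. Tian and G. Xu, \emph{Gauged linear sigma model in geometric phase. II. The virtual cycle}, arXiv:2407.14545.

\bibitem[Wi]{Wi} E. Witten, \emph{Algebraic geometry associated with matrix models of two-dimensional gravity}, in Topological methods in modern mathematics, Publish or Perish, 1993.

\end{thebibliography}

\end{document}
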